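\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}
\newcommand{\B}{\mathfrak B}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{V^{\otimes n}}
\newcommand{\lam}{\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dual partially harmonic tensors]{The double centralizer property for dual partially harmonic tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic space of dimension $2m$ over an algebraically closed field $K$ of characteristic $p>0$, and let $\B_n^{(f)}$ be the ideal generated by $e_1e_3\cdots e_{2f-1}$ in the Brauer algebra $\B_n(-2m)$. Hu proved one half of a Schur--Weyl duality on $\T/\T\B_n^{(f)}$. He conjectured that $KSp(V)$ maps onto the commutant of the Brauer algebra, and that the dimension of this commutant does not depend on $K$. We show that both assertions can fail, and we list all $(m,n,p)$ for which the conjecture holds for every $f$. For all $m,n,p,f$ we decide whether $KSp(V)$ maps onto the commutant on $\T\B_n^{(f)}/\T\B_n^{(f+1)}$. The answer consists of one inequality, three exceptional families and one sporadic case.
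\end{abstract}
\maketitle

\section{Introduction}

Let $m\geq1$ and $n\geq2$. Let $V$ be a symplectic space of dimension $2m$ over an algebraically closed field $K$, and put $G=Sp(V)$. The Brauer algebra $\B_n=\B_n(-2m)$, with generators $s_i,e_i$, acts on $\T$ from the right. By Brauer--Schur--Weyl duality (\cite{B,DP,DDH,Oe}), the images of $KG$ and $\B_n$ are the commutants of each other.

For $1\leq f\leq[n/2]$, let $\B_n^{(f)}$ be the ideal generated by $e_1e_3\cdots e_{2f-1}$, and let $\B_n^{(0)}=\B_n$. We write
$$
Q_{n,f}=\T/\T\B_n^{(f)},\qquad E_{n,f}=\End_{\B_n}(Q_{n,f}),\qquad \psi_{n,f}:KG\to E_{n,f},
$$
where $\psi_{n,f}$ is the natural map.

\begin{theorem}[{\cite[Theorem 1.8]{Hu}}]\label{hu}
The algebra $\B_n/\B_n^{(f)}$ maps onto $\End_G(Q_{n,f})$, and $\dim\End_G(Q_{n,f})$ does not depend on $K$.
\end{theorem}

The case $f=1$ concerns the dual of the space of harmonic tensors and goes back to De Concini and Strickland \cite{DS}. Wang and Xiao \cite{WX} have recently proved a quantized version. Hu conjectured in \cite[Remark 5.5]{Hu} that the other half of the duality holds as well:
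\begin{itemize}
\item[(A)] $\psi_{n,f}$ is surjective;
\item[(B)] $\dim E_{n,f}$ is the same as in characteristic zero.
\end{itemize}
Both are classical in characteristic zero, so we assume that $K$ has characteristic $p>0$. Assertion (A) implies (B); see Lemma \ref{dim}.

The closest earlier result is due to Hu and Xiao, who state (A) for $p>\min\{n-f+2m,n\}$ (\cite[Theorem 1.12]{HX}, arXiv version). We shall recover and improve the bound $p>n-f+2m$. The condition $p>n$ alone is not sufficient. Indeed, if $p$ is odd and divides $m$, then $E_{2,1}$ contains $\End_K(\Lambda^2V/K)$, while the contraction defines a $G$-stable hyperplane in $\Lambda^2V/K$.

Our aim is to find out when Theorem \ref{hu} extends to a double centralizer theorem. The answer depends on the following number.

\begin{definition}
A pair $(a,i)$ of positive integers is \emph{admissible} if $2m+a-2i+1$ is a positive multiple of $p$. Let $\tau=\tau(m,p)$ be the least value of $ai$ over all admissible pairs.
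\end{definition}

Taking $i=1$ shows that $\tau\leq p$. If $p\geq2m$, then $\tau=p-2m+1$. Our main results are as follows.

\begin{theorem}\label{main}
The map $\psi_{n,1}$ is surjective if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $n\leq\tau$;
\item[(ii)] $m=1$ and $n+1=ap^s$ with $1\leq a<p$ and $s\geq0$;
\item[(iii)] $m=2$ and $n=2p-3$;
\item[(iv)] $p\mid m$, $n\in\{3,5\}$ and $n\leq p$;
\item[(v)] $(m,n,p)=(3,7,7)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{allf}
Assertions {\rm(A)} and {\rm(B)} hold for all $1\leq f\leq[n/2]$ if and only if {\rm(i)}, {\rm(iv)} or {\rm(v)} holds, or $(m,n,p)=(1,3,2)$.
\end{corollary}

Following \cite{WX}, we call $\T\B_n^{(f)}/\T\B_n^{(f+1)}$ the space of \emph{dual partially harmonic tensors of valence $f$}.

\begin{corollary}\label{layer}
Let $f\geq0$ and $n-2f\geq2$. Then $KG$ maps onto
$\End_{\B_n}\bigl(\T\B_n^{(f)}/\T\B_n^{(f+1)}\bigr)$
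if and only if one of {\rm(i)--(v)} holds with $n-2f$ in place of $n$.
\end{corollary}

For a single quotient $Q_{n,f}$ we prove the following.

\begin{theorem}\label{eachf}
Let $1\leq f\leq[n/2]$.

1) If $n-f<\tau$, then $\T\B_n^{(f)}$ is a direct summand of the bimodule $\T$, and $\psi_{n,f}$ is surjective.

2) If $n-f\geq\tau$, then $\psi_{n,f}$ is not surjective in each of the following cases:
\begin{enumerate}
\item[(a)] $n\leq2\tau$ and $(m,p)\neq(3,5)$;
\item[(b)] $m\geq3$ and $3f+4\leq\tau$;
\item[(c)] $f\leq(m-1)(p-1)$ and $n-2f\geq2p-2$.
\end{enumerate}
\end{theorem}

Thus $p\geq n-f+2m$ always implies (A). For $m\geq3$ and $p\geq2m+3f+3$ this inequality is also necessary, for every $n$.

\begin{theorem}\label{jump}
If $m=2$ and $p\leq n\leq2p-4$, then $\dim E_{n,1}$ is larger than in characteristic zero. In particular, {\rm(B)} fails in every characteristic $p\geq5$.
\end{theorem}

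The proofs use a description of the commutant which holds without restriction. Let $S_d$ be the symplectic Schur algebra, that is, the image of $KG$ in $\End_K(V^{\otimes d})$.

\begin{theorem}\label{ext}
Let $0\leq g<f\leq[n/2]$, $d=n-2g$, $r=n-2f$ and $M=\T\B_n^{(g)}/\T\B_n^{(f)}$. Let $I$ be the kernel of the natural surjection $S_d\to S_r$. Then $\End_{\B_n}(M)\cong\Hom_G(I,S_d)$, and the action of $S_d$ on $M$ fits into an exact sequence of $S_d$-bimodules
$$
0\to\Hom_G(S_r,S_d)\to S_d\to\End_{\B_n}(M)\to\Ext^1_G(S_r,S_d)\to0.
$$
\end{theorem}

Several ingredients come from the study of semisimplicity of Brauer algebras. The eigenvalues in Lemma \ref{gram}, and the reduction to partitions which differ by two boxes, go back to Hanlon and Wales \cite{HW} and to Doran, Wales and Hanlon \cite{DWH}; see also \cite{BGH}. The three bounds in Lemma \ref{steps} are those of the criterion of Rui and Si \cite{R,RS}, where the degrees $3$ and $5$ of (iv) also occur. That criterion does not settle our problem: we must allow $p\leq n$ and $m<n$, and in case (v) the duality holds although $\T\B_n^{(1)}$ is not a direct summand.

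Section 2 contains general facts and the proof of Theorem \ref{ext}. Section 3 gives the sufficient condition $n-f<\tau$. Section 4 treats the exceptional cases and Theorem \ref{jump}. In Section 5 we construct harmonic tensors which prevent surjectivity, and we finish the classification.

\section{Preliminaries}

We use the conventions of \cite{Hu}. Put $k'=2m+1-k$. The basis $v_1,\dots,v_{2m}$ of $V$ satisfies $\langle v_k,v_{k'}\rangle=1$ for $k\leq m$, and $\langle v_k,v_l\rangle=0$ for $l\neq k'$. Define $v_l^*$ by $\langle v_k,v_l^*\rangle=\delta_{kl}$, and put $\alpha=\sum_kv_k\otimes v_k^*$. The operator $C_{st}$ contracts the places $s<t$, and $D_{st}$ inserts $\alpha$ in these places. We let $\Sy_n$ act by ordinary place permutations. This differs by the sign from its action through $\B_n$.

Weights are elements $\mu\in\Z^m$, and $|\mu|=\sum|\mu_i|$. Let $\Lambda_r$ be the set of partitions $\lam$ with $\ell(\lam)\leq m$, $|\lam|\leq r$ and $|\lam|\equiv r\pmod2$. For a $G$-module $M$, let $\OO_r(M)$ be the largest submodule whose dominant weights lie in $\Lambda_r$. The functor $\OO_r$ is left exact. We write $\Delta(\lam),\nabla(\lam),L(\lam)$ for the Weyl, co-Weyl and simple modules. Recall that $\Ext^1_G(M,N)=0$ if $M$ has a Weyl filtration and $N$ has a good filtration. We need four known facts.

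\begin{itemize}
\item[(F1)] $S_n=\End_{\B_n}(\T)$, and $\B_n$ maps onto $\End_G(\T)$ (\cite{DDH,Oe}).
\item[(F2)] $S_n$ is the generalized Schur algebra of $\Lambda_n$ (\cite[\S1.1]{DT}, \cite{Do}). So its modules are the $G$-modules $M$ with $\OO_n(M)=M$, and it is quasi-hereditary with standard modules $\Delta(\lam)$. It is obtained by base change from a $\Z$-form which contains the weight idempotents $1_\mu$.
\item[(F3)] For $r=n-2f$ we have $\T\B_n^{(f)}=\OO_r(\T)$. This module and $Q_{n,f}$ are obtained by base change from free $\Z$-modules. They have good filtrations with sections $\nabla(\lam)$, where $\lam\in\Lambda_r$ and $\lam\in\Lambda_n\setminus\Lambda_r$ respectively (\cite[Theorems 1.4, 1.5, 3.13]{Hu}).
\item[(F4)] The space $H_n=\bigcap\Ker C_{st}$ of harmonic tensors is the annihilator of $\B_n^{(1)}$ in $\T$, and it is the orthogonal complement of $\T\B_n^{(1)}$. It contains a copy of $\Delta(\lam)$ for each $\lam\vdash n$ with $\ell(\lam)\leq m$ (\cite[Corollary 2.6, Lemma 4.6]{Hu}).
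\end{itemize}

\begin{proof}[Proof of Theorem \ref{ext}]
Put $N=\T\B_n^{(g)}$, which is an $S_d$-module by (F3). We claim that
\begin{equation}\label{sub}
\End_{\B_n}(N)=S_d,\qquad N\B_n^{(f)}=\T\B_n^{(f)}.
\end{equation}
For $g=0$ this is (F1). For $g>0$, put $x=e_1e_3\cdots e_{2g-1}$ and $y=e_2e_4\cdots e_{2g}$. Then $xyx=x$, so $\epsilon=xy$ is an idempotent generating $\B_n^{(g)}$. It fixes $e_1e_3\cdots e_{2f-1}$ under left multiplication, which gives the second equality.

As $G$-modules, $N\epsilon=\T\epsilon\cong\T x\cong V^{\otimes d}$. By (F1), $\epsilon\B_n\epsilon$ induces all $G$-endomorphisms of $N\epsilon$, and their commutant is $S_d$. A $\B_n$-endomorphism of $N$ is determined by its restriction to $N\epsilon$. This proves \eqref{sub}.

Now $\Hom_G(S_r,N)=\OO_r(N)$. Also $\Ext^1_G(S_r,N)=0$, since $S_r$ has a Weyl filtration. Applying $\Hom_G(-,N)$ to $0\to I\to S_d\to S_r\to0$ therefore gives $M\cong\Hom_G(I,N)$. Using \eqref{sub}, we obtain
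$$
\End_{\B_n}(M)=\Hom_{\B_n}(N,M)\cong\Hom_G(I,\End_{\B_n}(N))=\Hom_G(I,S_d).
$$
Here the action of $s\in S_d$ corresponds to the map $u\mapsto us$. Apply $\Hom_G(-,S_d)$ to the same short exact sequence to finish the proof.
\end{proof}

\begin{lemma}\label{dim}
Let $r=n-2f$, and for a weight $\mu$ put
$$
d_\mu=\sum_{\lam\in\Lambda_n\setminus\Lambda_r}\dim\Delta(\lam)\dim\Delta(\lam)_\mu.
$$
Then $\dim E_{n,f}1_\mu\geq d_\mu$. Assertion {\rm(B)} says that equality holds for all $\mu$, and {\rm(A)} implies {\rm(B)}.
\end{lemma}

\begin{proof}
In characteristic zero, $E_{n,f}$ is the product of the algebras $\End_K(\Delta(\lam))$ with $\lam\in\Lambda_n\setminus\Lambda_r$, so $\dim E_{n,f}1_\mu=d_\mu$. By (F3), $E_{n,f}1_\mu$ is the solution space of a fixed system of linear equations over $\Z$. Hence its dimension can only increase modulo $p$. The map $S_n\to\End_K(Q_{n,f})$ is defined over $\Z$, so its rank is at most $\sum_\mu d_\mu$.
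\end{proof}

We put $X_{n,r}=H_n\cap\OO_r(\T)$.

\begin{lemma}\label{split}
1) Let $r=n-2f$. If $\OO_r(\Delta(\lam))=0$ for all $\lam\in\Lambda_n\setminus\Lambda_r$, then $\T\B_n^{(f)}$ is a direct summand of the bimodule $\T$, and $\psi_{n,f}$ is surjective. For $f=1$ the hypothesis holds if $X_{n,n-2}=0$.

2) Suppose that the hypothesis holds for $f=1$. Then, for $f\geq2$, $\psi_{n,f}$ is surjective if and only if $\psi_{n-2,f-1}$ is.
\end{lemma}

\begin{proof}
The orthogonal complement $W$ of $\OO_r(\T)$ is a sub-bimodule isomorphic to $Q_{n,f}^*$. By (F3) and left exactness, $\OO_r(W)=0$. Hence $\T=W\oplus\OO_r(\T)$. Every $\B_n$-endomorphism of $W$ extends to $\T$, and so comes from $KG$. The last assertion of 1) follows from (F4).

In 2) we have $\T=H_n\oplus\T\B_n^{(1)}$. By (F1), the projection onto $H_n$ is induced both by an element of $KG$ and by an element of $\B_n$. So $\psi_{n,f}$ is surjective if and only if $KG$ maps onto $\End_{\B_n}(\T\B_n^{(1)}/\T\B_n^{(f)})$. By Theorem \ref{ext}, this map has the same cokernel as $\psi_{n-2,f-1}$.
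\end{proof}

\begin{definition}
An \emph{$(n,r)$-obstruction} is a non-zero element of $X_{n,r}$ which is fixed by a Young subgroup $\Sy_\mu$, where $\mu$ is a composition of $n$ with at most $m$ parts.
\end{definition}

\begin{lemma}\label{obs}
1) If $X_{N,R}\neq0$ and $N\geq1$, then $X_{N-1,R+1}\neq0$.

2) If an $(N,R)$-obstruction exists, then $\psi_{n,f}$ is not surjective whenever $n\leq N$ and $2(n-f)\geq N+R$.
\end{lemma}

\begin{proof}
Let $0\neq w\in X_{N,R}$. Applying a suitable linear form to the last factor gives a non-zero harmonic tensor $w'$. It lies in a homomorphic image of $\OO_R(V^{\otimes N})\otimes V^*$, hence in $\OO_{R+1}(V^{\otimes N-1})$. This proves 1). If $w$ is fixed by $\Sy_\mu$, then $w'$ is fixed by $\Sy_\mu\cap\Sy_{N-1}$. So in 2) we may assume that $N=n$ and $R=r=n-2f$.

Let $w$ be fixed by $\Sy_\mu$, and regard $\mu$ as a weight. The $\mu$-weight space of $\T$ is the permutation module on the cosets of $\Sy_\mu$, and $\B_n^{(1)}$ kills it. Thus (F1) and (F4) give
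$$
S_n1_\mu\cong\Hom_{\B_n}((\T)_\mu,\T)\cong H_n^{\Sy_\mu}.
$$
Hence $\OO_r(S_n1_\mu)\neq0$, and $S_n1_\mu\to E_{n,f}1_\mu$ is not injective by Theorem \ref{ext}. The projective module $S_n1_\mu$ has $\dim\Delta(\lam)_\mu$ sections $\Delta(\lam)$, and this number is zero for $\lam\in\Lambda_r$. So $\dim S_n1_\mu=d_\mu$. By Lemma \ref{dim} the map is not surjective.
\end{proof}

\section{Proof of Theorem \ref{eachf} 1)}

In this section we study the tensors of $X_{n,n-2}$ whose weights are as large as possible. A \emph{step of size $n$} is a pair of partitions $\mu\vdash n-2$ and $\nu\vdash n$, where $\ell(\mu)\leq m$ and $\nu$ is obtained from $\mu$ by adding two boxes in different rows. If these boxes have contents $c_1,c_2$ (column minus row), we put
$$
e(\mu,\nu)=2m+1+c_1+c_2.
$$
The boxes lie in rows $i<j\leq m+2$. So $e(\mu,\nu)\geq2m+3-i-j\geq0$, and $e(\mu,\nu)=0$ forces $\ell(\nu)=m+2$.

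Recall that $\nu$ is \emph{restricted} if $\nu_i-\nu_{i+1}<p$ for all $i$. In that case the permutation module $M^\nu$ over $\Z_p$ has a projective direct summand, the Young module, whose character contains the irreducible character $\chi^\nu$ (\cite[\S4.6]{Mar}).

\begin{lemma}\label{gram}
1) If $X_{n,n-2}\neq X_{n,n-4}$, then $e(\mu,\nu)$ is a positive multiple of $p$ for some step of size $n$.

2) If $p\mid e(\mu,\nu)$ for a step of size $n$ with $\nu$ restricted and $\ell(\nu)\leq m$, then an $(n,n-2)$-obstruction exists.
\end{lemma}

\begin{proof}
Let $U$ be the span of $v_1,\dots,v_m$, and put $Y_{st}=D_{st}(U^{\otimes n-2})$. Let $Y$ be the external direct sum of the $Y_{st}$, and let $D:Y\to\T$ be the sum map. The image of $D$ is the sum of the weight spaces of $\T\B_n^{(1)}$ whose weights have coordinate sum $n-2$. By (F3), the rank of $D$ does not depend on the field.

Put $\epsilon_{st}=\epsilon_{ts}=D_{st}\circ C_{st}$, and let $y\in Y_{st}$. Direct calculation gives $\epsilon_{st}y=2my$, and $\epsilon_{uv}y=0$ if $\{u,v\}$ is disjoint from $\{s,t\}$. For $u\neq s,t$ it gives $\epsilon_{tu}y=(s\,u)y$ and $\epsilon_{su}y=(t\,u)y$. Hence $\Gamma(y)=(\epsilon_{uv}Dy)_{u<v}$ defines an $\Sy_n$-endomorphism of $Y$, and $\Gamma(y)=0$ if and only if $Dy$ is harmonic.

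By these formulas, $\Gamma=2m+1+\Omega-\Omega'$. Here $\Omega$ is the sum of all transpositions, and $\Omega'$ acts on $Y_{st}$ as the sum of the transpositions fixing $s$ and $t$. Now $Y$ is induced from the $\Sy_2\times\Sy_{n-2}$-module $\mathrm{sgn}\otimes U^{\otimes n-2}$. By Pieri's rule and the content formula for $\Omega$, the module $Y_\Q$ is a direct sum of non-zero components indexed by the steps $(\mu,\nu)$. Such a component is $\chi^\nu$-isotypic, and $\Gamma$ acts on it by $e(\mu,\nu)$.

Let $Z$ be the kernel of $D$ on the lattice $Y_\Z$. Since the rank of $D$ is constant, $\Ker D=Z\otimes K$. In characteristic zero $X_{n,n-2}=0$, so $Z\otimes\Q$ is the kernel of $\Gamma$ on $Y_\Q$.

1) The module $X_{n,n-2}$ has a dominant weight of size $n-2$. So it contains some $Dy\neq0$, and $\Gamma$ is singular on $(Y_\Z/Z)\otimes K$. The determinant of $\Gamma$ on $Y_\Z/Z$ is a product of positive numbers $e(\mu,\nu)$, and $p$ must divide one of them.

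2) Let $P$ be the projective summand of $M^\nu$ described above. On $\Hom_{\Sy_n}(P,Y_{\Z_p})$ the operator $\Gamma$ has integer eigenvalues, one of which is $e(\mu,\nu)$. Reducing modulo $p$, we get a non-zero map $\phi:P\otimes K\to Y$ with $\Gamma\phi=0$.

The constituents of the character of $P$ have at most $m$ rows, and those of $Z$ have $m+2$ rows. Since $P$ is projective, it follows that $\Hom_{\Sy_n}(P\otimes K,Z\otimes K)=0$. Hence $D\phi\neq0$. This gives a non-zero map $M^\nu\otimes K\to X_{n,n-2}$, that is, a non-zero $\Sy_\nu$-fixed vector.
\end{proof}

\begin{lemma}\label{steps}
If $e(\mu,\nu)$ is a positive multiple of $p$ for a step of size $n$, then $\tau\leq n-1$.
\end{lemma}

\begin{proof}
Let the added boxes be $(i,b)$ and $(j,c)$, with $i<j$ and $b\geq c$. Then $e(\mu,\nu)=2m+z$ with $z=1+b+c-i-j$, and $n\geq ib+(j-i)c$.

If $z\geq0$, then $(z+1,1)$ is admissible, and $z+1\leq b+c-1\leq n-1$.

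If $z<0$ is even, then $(1,1-z/2)$ is admissible. Since $-z\leq i+j-3\leq2n-4$, we have $1-z/2\leq n-1$.

If $z<0$ is odd, then $(2,(3-z)/2)$ is admissible. Here $b\geq2$, because $b=1$ would give $c=1$, $j=i+1$ and $z$ even. Hence $3-z\leq i+j-1\leq n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eachf} 1)]
We claim that $X_{N,R}\neq0$ with $R<N$ implies $N+R\geq2\tau$. Use induction on $N$, and take $R$ minimal. If $R=N-2$, apply Lemmas \ref{gram} and \ref{steps}. Otherwise $R+1<N-1$, and we apply Lemma \ref{obs} 1) and the induction hypothesis.

Now let $r=n-2f$ and $\lam\in\Lambda_n\setminus\Lambda_r$. Since $|\lam|+r\leq2(n-f)<2\tau$, we have $X_{|\lam|,r}=0$. By (F4), $\OO_r(\Delta(\lam))=0$. So Lemma \ref{split} applies.
\end{proof}

\section{The exceptional cases and the proof of Theorem \ref{jump}}

This section uses the linkage principle and Jantzen's sum formula \cite[II.6.13, II.8.19]{Ja}. We record a weight $\lam$ by $x=\lam+(m,\dots,2,1)$. Linked weights have the same multiset of residues $\pm x_i$ modulo $p$. The Weyl character $\chi(x)$ is alternating under signed permutations of $x$.

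Suppose that $m\geq2$ and $x_1+x_2<2p$. Then the sum $J(x)$ of the characters of the proper terms of the Jantzen filtration of $\Delta(\lam)$ has one summand $\chi(x')$ for each of the following inequalities that holds, where $i<j$:
$$
\begin{array}{ll}
x_i>p:&x_i'=2p-x_i;\\
x_i+x_j>p:&(x_i',x_j')=(p-x_j,\,p-x_i);\\
x_i-x_j>p:&(x_i',x_j')=(x_j+p,\,x_i-p).
\end{array}
$$
The other coordinates of $x'$ are those of $x$.

\begin{lemma}\label{line}
Let $p>2m$. Let $\lam^1<\dots<\lam^N$ be all the weights of a regular linkage class that lie in $\Lambda_n$, and write $\Delta_i=\Delta(\lam^i)$ and $L_i=L(\lam^i)$. Suppose that consecutive weights lie in adjacent alcoves, that $\Delta_1=L_1$, and that $\Delta_i$ has radical $L_{i-1}$ for $i>1$. Suppose that $\Lambda_r$ contains exactly $\lam^1,\dots,\lam^R$ among these weights, where $1\leq R\leq N-2$. Let $P_i$ be the projective cover of $L_i$ over $S_n$. Then $\Ext^1_G(S_r,P_i)=0$ for $i<N$, and $\OO_r(P_N)=0$. Moreover,
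$$
\Ext^1_G(S_r,P_N)\cong\begin{cases}L_{N-2},&R=N-2,\\0,&R\leq N-3.\end{cases}
$$
\end{lemma}

\begin{proof}
By reciprocity, $P_N=\Delta_N$, and $\ch P_i=\ch\Delta_i+\ch\Delta_{i+1}$ for $i<N$. Let $i<N$. Since $p>2m$, we can translate onto the wall between $\lam^i$ and $\lam^{i+1}$. This kills $L_{i+1}$, sends $L_i$ to a simple module, and sends $\Delta_{i+1}$ to a Weyl module \cite[II.7.11, II.7.15]{Ja}. That Weyl module is therefore simple. Translating it back gives a tilting module with head and socle $L_i$ and with Weyl sections $\Delta_{i+1}$ and $\Delta_i$ \cite[II.7.19]{Ja}. Comparing characters, we see that this module is $P_i$. Hence $\Ext^1_G(S_r,P_i)=0$.

The socle of $\Delta_N$ is $L_{N-1}$, so $\OO_r(P_N)=0$. The exact sequence
$0\to\Delta_N\to P_{N-1}\to\Delta_{N-1}\to0$
identifies $\Ext^1_G(S_r,P_N)$ with the cokernel of $\OO_r(P_{N-1})\to\OO_r(\Delta_{N-1})$. The first module is zero. The second is $L_{N-2}$ if $R=N-2$, and is zero if $R\leq N-3$.
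\end{proof}

Write $x^i$ for the vector recording $\lam^i$. By induction on $i$, the hypotheses on the modules $\Delta_i$ follow from the identities
\begin{equation}\label{alt}
J(x^i)=\chi(x^{i-1})-\chi(x^{i-2})+\dots\pm\chi(x^1)\qquad(1\leq i\leq N),
\end{equation}
because the right-hand side is then $\ch L_{i-1}$ (and is zero for $i=1$).

\begin{proof}[Proof of Theorem \ref{jump}]
Put $c=2p-2-n$, so that $2\leq c\leq p-2$. All weights in $\Lambda_n$ satisfy $x_1+x_2<2p$, and this region contains four dominant alcoves. So the linkage class of $\mu=(n,0)$ in $\Lambda_n$ consists of
$$
x^1=(c,1),\quad x^2=(p-1,p-c),\quad x^3=(p+1,p-c),\quad x^4=(2p-c,1).
$$
Consecutive alcoves are adjacent. The sum formula gives $J(x^1)=0$, $J(x^2)=\chi(x^1)$ and
$$
J(x^3)=\chi(x^2)+\chi(c,-1),\qquad J(x^4)=\chi(x^3)+\chi(p-1,c-p)+\chi(x^1).
$$
So \eqref{alt} holds. The four partitions have sizes $c-2$, $n-2$, $n$ and $n$. Thus Lemma \ref{line} applies with $r=n-2$, $N=4$ and $R=2$.

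As $\mu$ is the highest weight in $\Lambda_n$, we have $S_n1_\mu=\Delta(\mu)=P_4$. Multiplying the sequence of Theorem \ref{ext} by $1_\mu$, we obtain $\dim E_{n,1}1_\mu=d_\mu+\dim L_2$. The theorem now follows from Lemma \ref{dim}.
\end{proof}

\begin{proposition}\label{exc}
In cases {\rm(ii)}, {\rm(iii)} and {\rm(iv)} of Theorem \ref{main}, the hypothesis of Lemma \ref{split} holds for $f=1$. In case {\rm(v)}, $\psi_{7,f}$ is surjective for $f=1,2,3$.
\end{proposition}

\begin{proof}
(ii) By Steinberg's tensor product theorem, these are exactly the values of $n$ for which the $SL_2$-module $\Delta(n)$ is simple.

(iii) Here $p$ is odd, and a partition $\lam$ of $n$ has $x_1+x_2=2p$. A linked weight $y$ from $\Lambda_{n-2}$ would satisfy $p\mid y_1+y_2$ or $p\mid y_1-y_2$. But both numbers are even and lie strictly between $0$ and $2p$. Hence $\OO_{n-2}(\Delta(\lam))=0$.

(iv) For steps of size $3$, the values of $e(\mu,\nu)-2m$ are $1$ and $-2$. For steps of size $5$, they are $-6,-4,-2,-1,1,2,3$. So Lemma \ref{gram} gives $X_{3,1}=0$ for $p\geq3$, and $X_{5,3}=X_{5,1}$ for $p\geq5$. It remains to show that $X_{5,1}=0$.

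Otherwise $X_{5,1}$ contains a copy of $V$. This yields a non-zero invariant $w\in V^{\otimes6}$ killed by all $C_{st}$ with $t\leq5$. By (F3), the invariants form the module $\alpha^{\otimes3}\B_6$. As $m\geq3$, this module has a basis $w_M$ indexed by the perfect matchings $M$ of $\{1,\dots,6\}$. Brauer diagrams act on it by concatenation, and a closed loop has the value $-2m=0$.

Write $w=\sum a_Mw_M$, and for a pair $A$ put $b_A=\sum_{M\ni A}a_M$. Let $M=\{A,B,C\}$ with $6\in C$. Apply to $w$ the diagrams with horizontal edges at $A$ and at $B$, and take the coefficients of $w_M$. We get
$$
b_B+b_C=2a_M=b_A+b_C.
$$
Thus $b_A=b_B$ for disjoint pairs in $\{1,\dots,5\}$. The disjointness graph on these pairs is connected, so these numbers have a common value $b$. Then $a_M$ depends only on $C$, so $b_C=3a_M$ and $a_M=-b$. This gives $b=-3b$. Hence $b=0$ and $w=0$, a contradiction.

(v) There are $17$ weights in $\Lambda_7$. Each of
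$$
(4,3,2),\ (7,3,1),\ (5,4,2),\ (7,5,1),\ (7,4,2),\ (6,5,2),\ (6,4,3)
$$
is alone in its linkage class. Two further classes are $\{(6,y,1),(8,y,1)\}$ for $y=2,4$, and
$$
J(8,y,1)=\chi(6,y,1)+\chi(7-y,-1,1)+\chi(6,y,-1)=0.
$$
In all these classes the Weyl modules are simple, so the projective modules are tilting. The remaining class is regular:
$$
\begin{array}{c|c|c|l}
i&x^i&|\lam^i|&\text{the vectors $x'$ in }J(x^i)\\\hline
1&(4,2,1)&1&\text{none}\\
2&(5,3,1)&3&(4,2,1)\\
3&(6,3,2)&5&(5,3,1),\ (4,1,2)\\
4&(8,3,2)&7&(6,3,2),\ (5,3,-1),\ (4,-1,2)\\
5&(9,3,1)&7&(8,3,2),\ (6,3,-2),\ (5,3,1),\ (4,-2,1)\\
6&(10,2,1)&7&(9,3,1),\ (8,2,3),\ (6,2,-3),\ (5,-3,1),\ (4,2,1)
\end{array}
$$
Consecutive weights are separated by a single hyperplane, and \eqref{alt} holds. Lemma \ref{line} applies with $N=6$ and $R=4-f\leq N-3$. Therefore $\Ext^1_G(S_{7-2f},S_7)=0$, and $\psi_{7,f}$ is surjective by Theorem \ref{ext}.
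\end{proof}

\section{Proof of Theorems \ref{eachf} 2), \ref{main} and Corollaries \ref{allf}, \ref{layer}}

We now construct the obstructions needed for the negative results. The first family comes from quotients of symmetric powers of the kind studied by Doty \cite{Dt}.

\begin{lemma}\label{sym}
Let $d$ be the largest integer with $d\equiv n\pmod p$ and $d\leq\min\{n,2m(p-1)\}$. If $d\geq m(p-1)+f$, then an $(n,n-2f)$-obstruction exists. This holds in particular if $f\leq(m-1)(p-1)$ and $n\geq m(p-1)+f$.
\end{lemma}

\begin{proof}
Write $n=d+pe$. Let $\mathfrak a$ be the ideal of the symmetric algebra of $V$ generated by the $p$th powers of vectors. The $G$-module $M=S^nV/(S^nV\cap\mathfrak a^{e+1})$ is non-zero. It has a basis of monomials $v^{\beta+p\gamma}$ with $|\beta|=d$, $|\gamma|=e$ and all $\beta_k<p$. Since $|\beta_k-\beta_{k'}|\leq2(p-1)-\beta_k-\beta_{k'}$, each weight $\mu$ of $M$ satisfies
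$$
|\mu|\leq2m(p-1)-d+pe\leq n-2f.
$$
So $M^*$ is a non-zero space of symmetric tensors in $\OO_{n-2f}(\T)$. Symmetric tensors are harmonic because the form is alternating. For the last assertion, note that $d=n$ or $d\geq(2m-1)(p-1)$.
\end{proof}

The second family consists of powers of Pfaffians. Formula \eqref{cayley} below is an identity of Cayley type; compare \cite{CSS}.

\begin{lemma}\label{pf}
Let $a,j\geq1$, $\gamma\geq0$, $b\in\{0,1\}$ and $l=2j+b\leq m$. Put $N=l(a+\gamma)$. Assume that
$$
p\ \text{ divides }\ \kappa:=2(m-j-b)+a+2\gamma+1.
$$
Assume also that either $a+\gamma<p$, or $l=2$, $\gamma=0$ and $a\leq2m(p-1)$. Then an $(N,N-2aj)$-obstruction exists, so $\psi_{n,f}$ is not surjective for $N-aj+f\leq n\leq N$. If $b=1$, it is also not surjective when $n>N$ and $f\leq aj$.
\end{lemma}

\begin{proof}
\emph{Step 1: a polynomial model.} Let $u_1,\dots,u_m$ be vector variables in $V_\Q$, with coordinates $x_{ks}=\langle u_s,v_k\rangle$. Let $\mathcal D$ be the $\Z$-span of the monomials $\prod x_{ks}^{\beta_{ks}}/\beta_{ks}!$. It is a ring, closed under divided powers of elements of positive degree.

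Identify these monomials with orbit sums of basis tensors. Then the component of $\mathcal D\otimes K$ of multidegree $\mu$ in $u_1,\dots,u_m$ becomes the $G$-module $(V^{\otimes|\mu|})^{\Sy_\mu}$, and multiplication is $G$-equivariant. A contraction within one block of $\mu$ is zero. A contraction between the blocks $s<t$ becomes
$$
\partial_{st}=\sum_k\langle v_k,v_{k'}\rangle\frac{\partial^2}{\partial x_{ks}\,\partial x_{k't}}.
$$
This operator does not depend on the symplectic basis.

Consider a symplectic space of dimension $2d$, and put $\omega=\langle u_1,u_2\rangle$. For $h(u_1,u_2)$ homogeneous of degree $e$, Euler's formula gives $\partial_{12}(\omega h)=(2d+e)h+\omega\partial_{12}h$. If $\partial_{12}h=0$, induction on $a$ gives
\begin{equation}\label{euler}
\partial_{12}(\omega^ah)=a(2d+e+a-1)\omega^{a-1}h.
\end{equation}

\emph{Step 2: a harmonic tensor.} Let $\Pi$ be the Pfaffian of the Gram matrix of $u_1,\dots,u_l$ if $b=0$, and of $u_1,\dots,u_l,v_1$ if $b=1$. Put
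$$
\Xi=\det(x_{ks})_{1\leq k,s\leq l},\qquad F=\Xi^\gamma\,\Pi^a/a!\in\mathcal D.
$$
Then $F$ has degree $N$. Fix generic vectors $u_3,\dots,u_l$. Let $W$ be the span of these vectors, together with $v_1$ if $b=1$. It is non-degenerate of dimension $2(j+b-1)$.

Let $u_1',u_2'$ be the components of $u_1,u_2$ in $W^\perp$. Then $\Pi=\Pi'\langle u_1',u_2'\rangle$, where $\Pi'$ is the Pfaffian with $u_1,u_2$ omitted. The determinant $\Xi$ also depends on $u_1,u_2$ only through $u_1',u_2'$. Moreover $\partial_{12}\Xi^\gamma=0$, since $\Xi$ involves only the $x_{ks}$ with $k\leq m$. Applying \eqref{euler} to $W^\perp$, we get the polynomial identity
\begin{equation}\label{cayley}
\partial_{12}F=\kappa\,\Pi'\,\Xi^\gamma\,\Pi^{a-1}/(a-1)!\ \in p\mathcal D.
\end{equation}
Permuting $u_1,\dots,u_l$ changes $F$ at most by a sign. So the image $\bar F$ of $F$ in $\mathcal D\otimes K$ is harmonic.

\emph{Step 3: $\bar F$ is an obstruction.} Suppose that $a+\gamma<p$. The polynomial $\Xi^\gamma\Pi^a$ is non-zero modulo $p$, and all its exponents are less than $p$. So $\bar F\neq0$. Each term in the expansion of $\Pi^a$ contains $aj$ invariant factors $\langle u_s,u_t\rangle$. Hence $\bar F\in\OO_{N-2aj}(V^{\otimes N})$.

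In the other case, $F=\langle u_1,u_2\rangle^a/a!$ is invariant. Its coordinates in $\mathcal D$ are the numbers $\pm\prod_k\beta_k!$ with $\beta_1+\dots+\beta_{2m}=a$. One of them is prime to $p$, since $a\leq2m(p-1)$. In both cases Lemma \ref{obs} now applies.

\emph{Step 4: the case $b=1$.} The polynomial $F$ is unchanged when a multiple of $v_1$ is added to any $u_t$. So it involves no variable $x_{1't}$. Therefore $\partial_{st}(Fh)=(\partial_{st}F)h$ for $h=x_{11}^e/e!$ and any $e\geq0$.

Both $\Xi$ and $\Pi$ remain non-zero modulo $p$ when $x_{11}=0$. For $\Pi$, this is seen by evaluating at $(v_2,v_{2'},\dots,v_{j+1},v_{(j+1)'},v_{1'})$. Hence the part of $Fh$ of degree $e$ in $x_{11}$ is non-zero in $\mathcal D\otimes K$. Thus $Fh$ gives an $(N+e,N+e-2aj)$-obstruction. Take $e=n-N$.
\end{proof}

We record two consequences of the case $b=1$. Taking $j=i-1$ and $\gamma=0$ gives:
\begin{itemize}
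\item[(C1)] If $(a,i)$ is admissible, $a<p$ and $3\leq2i-1\leq m$, then $\psi_{n,f}$ is not surjective for $f\leq a(i-1)$ and $n\geq ai+f$.
\end{itemize}
Taking $j=1$ and $a=\tau+2-2\gamma$ gives:
\begin{itemize}
\item[(C2)] If $m\geq3$, $(\tau,1)$ is admissible, $\gamma\geq0$ and $\tau+2-\gamma<p$, then $\psi_{n,f}$ is not surjective for $1\leq f\leq\tau+2-2\gamma$ and $n\geq2\tau+4+f-\gamma$.
\end{itemize}

\begin{lemma}\label{pair}
Let $m\geq2$. Among the admissible pairs with $ai=\tau$, choose the one with $i$ least. If $i\geq2$, then $a\leq2$ and $a<p$. Moreover $2i\leq m$, unless $(m,p)=(3,5)$ and $(a,i)=(2,2)$. In all cases $2i-1\leq m$.
\end{lemma}

\begin{proof}
We may assume that $i\geq2$. If $a\geq3$, then $(a-2,i-1)$ is admissible with a smaller product; so $a\leq2$. Let $(a_1,1)$ be admissible with $a_1\leq p$. By our choice, $ai<a_1\leq p$. In particular $p$ is odd.

If $a=1$, then $m+1-i$ is a positive multiple of $p$. So $m\geq p+i-1\geq2i$.

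If $a=2$, then $a_1=p+4-2i$, so $p\geq4i-3$. Since $2m+3-2i\geq p$, we get $m\geq3i-3$. Hence $m\geq2i$ unless $i=2$ and $m=3$, in which case $p=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eachf} 2)]
(a) By Lemma \ref{obs}, it suffices to find a $(2\tau,0)$-obstruction. If $m=1$, then $\tau=p-1$, and Lemma \ref{sym} with $n=2p-2$ and $f=p-1$ provides one. If $m\geq2$, take the pair $(a,i)$ of Lemma \ref{pair}, and apply Lemma \ref{pf} with $j=i$ and $b=\gamma=0$.

(b) Take the same pair. If $i\geq2$, then $f\leq\tau-2\leq a(i-1)$, and (C1) applies. If $i=1$, then (a) covers $n\leq2\tau$, and (C2) with $\gamma=f+3$ covers $n\geq2\tau+1$.

(c) Here $m\geq2$. If $n-f\geq m(p-1)$, use Lemma \ref{sym}. Otherwise, choose $a\equiv1-2m\pmod p$ in the interval $[n/2,n-f]$, which contains at least $p$ integers. Then apply Lemma \ref{pf} with $l=2$ and $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
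The conditions are sufficient by Theorem \ref{eachf} 1), Lemma \ref{split} and Proposition \ref{exc}. For the converse, let $n>\tau$. We say that $n$ is \emph{excluded} if $\psi_{n,1}$ is not surjective.

\emph{Case 1: $m=1$.} Then $Q_{n,1}=S^nV$, and $\B_n$ acts on it by scalars. So $\psi_{n,1}$ is surjective only if $S^nV$ is simple. This is (ii).

\emph{Case 2: $m=2$.} Lemma \ref{sym} excludes $n\geq2p-1$. Lemma \ref{pf}, with $l=2$, $\gamma=0$ and $a=2p-3$, excludes $n=2p-2$. If $p\leq3$, then $\tau=2p-3$ and we are done. If $p\geq5$, then $\tau=p-3$. Theorem \ref{eachf} 2)(a) excludes $n\leq2p-6$. Theorem \ref{jump} and Lemma \ref{dim} exclude $n=2p-5$ and $n=2p-4$. Only (iii) remains.

\emph{Case 3: $m\geq3$.} If the pair of Lemma \ref{pair} has $i\geq2$, then (C1) excludes every $n>\tau$. This covers $(m,p)=(3,5)$.

If $p=2$, then $\tau=1$. Theorem \ref{eachf} 2)(a) excludes $n=2$, and (C1) for the pair $(1,2)$ excludes $n\geq3$. If $p=3$ and $m\equiv1$ or $2\pmod3$, then $\tau=2$ or $3$ respectively. The pair $(1,\tau)$ is admissible and $2\tau-1\leq m$, so (C1) excludes every $n>\tau$.

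We may therefore assume that $(\tau,1)$ is admissible, and that $p\geq5$ or $(p,\tau)=(3,1)$. Theorem \ref{eachf} 2)(a) excludes $n\leq2\tau$. Consider the steps
$$
\mu=(\tau,c),\qquad\nu=(\tau+1,c,1),\qquad c\in\{\tau-1,\tau\},\quad c\geq1.
$$
Here $\nu$ is restricted, and $p$ divides $e(\mu,\nu)=2m+\tau-1$. So Lemma \ref{gram} 2) excludes $n=2\tau+2$, and also $n=2\tau+1$ if $\tau\geq2$.

Next put $\gamma=[(\tau+1)/2]$. Then $\tau+2-\gamma=\lceil(\tau+3)/2\rceil<p$, so (C2) excludes $n\geq2\tau+5-\gamma$. If $\tau\geq3$, no value of $n$ is left.

If $\tau=2$, only $n=7$ is left, and $p\mid2m+1$. For $m=3$ this is (v). For $m\geq4$ it is excluded by Lemma \ref{gram} 2), with $\mu=(3,1,1)$ and $\nu=(4,1,1,1)$.

If $\tau=1$, only $n=3$ and $n=5$ are left, and $p\mid m$. This is (iv) unless $(n,p)=(5,3)$. That case is excluded by Lemma \ref{pf} with $l=2$, $\gamma=0$ and $a=4$.
\end{proof}

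\begin{proof}[Proof of Corollaries \ref{allf} and \ref{layer}]
By Theorem \ref{ext}, the map in Corollary \ref{layer} has the same cokernel as $\psi_{n-2f,1}$. So that corollary follows from Theorem \ref{main}.

For Corollary \ref{allf} it suffices to consider (A), and only in cases (i)--(v). In cases (i) and (v), it holds for all $f$ by Theorem \ref{eachf} 1) and Proposition \ref{exc}. In the other cases, if $n\geq4$, Lemma \ref{split} 2) shows that $\psi_{n,2}$ is surjective if and only if $\psi_{n-2,1}$ is. Hence (A) holds for all $f$ in case (iv).

In case (iii) with $n>\tau$, we have $p\geq5$, and $\psi_{2p-5,1}$ is not surjective. In case (ii) with $n>\tau$, we have $n\geq p$ and $p\mid n+1$. If $p$ is odd, then $n-1$ exceeds $p$ and is prime to $p$. If $p=2$ and $n>3$, then $n-1$ is not a power of $2$. In either event $\psi_{n-2,1}$ is not surjective. This leaves $(m,n,p)=(1,3,2)$, where $f=1$ is the only value.
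\end{proof}

\begin{remark}
We have not used \cite[Corollary 1.6]{Hu}, which identifies the space in Corollary \ref{layer} with the dual of
$$
\mathcal{HT}_f^{\otimes n}=\T\B_n^{(f)}\cap(\T\B_n^{(f+1)})^\perp.
$$
That statement needs a restriction when $f\geq1$. By linear algebra, $\dim\mathcal{HT}_1^{\otimes n}$ exceeds $\dim\T\B_n^{(1)}/\T\B_n^{(2)}$ by $\dim X_{n,n-4}$. By Lemma \ref{pf}, $X_{4,0}\neq0$ if $m\geq2$ and $p\mid2m+1$.
\end{remark}

\begin{remark}
We do not have a numerical criterion for the surjectivity of an individual $\psi_{n,f}$ that covers every $f\geq2$. Some hypothesis is needed in Theorem \ref{eachf} 2), even apart from (ii)--(v). For example, let $m=1$, $n+1<p^2$ and $f\geq2p$. The singular Weyl modules are then simple, and Lemma \ref{line} applies with $R\leq N-4$ to each regular class meeting $\Lambda_{n-2f}$. So $\psi_{n,f}$ is surjective although $n-f\geq\tau$. By Theorem \ref{ext}, the remaining problem is to decide when $\Ext^1_G(S_{n-2f},S_n)$ vanishes.
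\end{remark}

\begin{thebibliography}{DWH}
\bibitem[B]{B} R. Brauer, \emph{On algebras which are connected with the semisimple continuous groups}, Ann. of Math. 38 (1937), 857--872.
\bibitem[BGH]{BGH} D. V. Bulgakova, Y. O. Goncharov, T. Helpin, \emph{Construction of the traceless projection of tensors via the Brauer algebra}, arXiv:2212.14496.
\bibitem[CSS]{CSS} S. Caracciolo, A. D. Sokal, A. Sportiello, \emph{Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians}, Adv. in Appl. Math. 50 (2013), 474--594.
\bibitem[DP]{DP} C. De Concini, C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.
\bibitem[DS]{DS} C. De Concini, E. Strickland, \emph{Traceless tensors and the symmetric group}, J. Algebra 61 (1979), 112--128.
\bibitem[DDH]{DDH} R. Dipper, S. Doty, J. Hu, \emph{Brauer algebras, symplectic Schur algebras and Schur--Weyl duality}, Trans. Amer. Math. Soc. 360 (2008), 189--213.
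\bibitem[Do]{Do} S. Donkin, \emph{On Schur algebras and related algebras I}, J. Algebra 104 (1986), 310--328.
\bibitem[DT]{DT} S. Donkin, R. Tange, \emph{The Brauer algebra and the symplectic Schur algebra}, Math. Z. 265 (2010), 187--219.
\bibitem[DWH]{DWH} W. F. Doran, D. B. Wales, P. J. Hanlon, \emph{On the semisimplicity of the Brauer centralizer algebras}, J. Algebra 211 (1999), 647--685.
\bibitem[Dt]{Dt} S. Doty, \emph{The submodule structure of certain Weyl modules for groups of type $A_n$}, J. Algebra 95 (1985), 373--383.
\bibitem[HW]{HW} P. Hanlon, D. Wales, \emph{On the decomposition of Brauer's centralizer algebras}, J. Algebra 121 (1989), 409--445.
\bibitem[Hu]{Hu} J. Hu, \emph{Dual partially harmonic tensors and Brauer--Schur--Weyl duality}, Transform. Groups 15 (2010), 333--370; arXiv:0908.2266.
\bibitem[HX]{HX} J. Hu, Z. Xiao, \emph{Tilting modules, dominant dimensions and Brauer--Schur--Weyl duality}, Trans. Amer. Math. Soc. Ser. B 8 (2021), 823--848; arXiv:2005.02306.
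\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Mar]{Mar} S. Martin, \emph{Schur Algebras and Representation Theory}, Cambridge Univ. Press, 1993.
\bibitem[Oe]{Oe} S. Oehms, \emph{Centralizer coalgebras, FRT-construction, and symplectic monoids}, J. Algebra 244 (2001), 19--44.
\bibitem[R]{R} H. Rui, \emph{A criterion on the semisimple Brauer algebras}, J. Combin. Theory Ser. A 111 (2005), 78--88.
\bibitem[RS]{RS} H. Rui, M. Si, \emph{A criterion on the semisimple Brauer algebras II}, J. Combin. Theory Ser. A 113 (2006), 1199--1203.
\bibitem[WX]{WX} P. Wang, Z. Xiao, \emph{Dual partially harmonic tensors and quantized Schur--Weyl duality}, arXiv:2602.16199.
\end{thebibliography}
\end{document}
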